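# On inversely compact $T_3$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A space is inversely compact if every independent family of closed sets has a common point. We prove that every inversely compact $T_3$-space is compact, provided that every weakly inaccessible cardinal is strongly inaccessible, for example under GCH. For countably tight spaces and for homogeneous spaces the result holds in ZFC.

## §0 Introduction

Matveev has asked whether there is a Hausdorff (regular, Tychonoff, normal) inversely compact space which is not compact; see [Pe03, Problems from Oxford 2000, Problem 5]. Here a space is *inversely compact* if every independent family of closed sets has nonempty intersection. A family $\mathcal C$ is *independent* if $\bigcap a\setminus\bigcup b\ne\emptyset$ for all disjoint finite $a,b\subseteq\mathcal C$. Compactness is the same demand for all centered families.

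The notion was introduced in [Ma95]. It lies between compactness and countable compactness, and there are noncompact $T_1$ examples; see [Ma95] and Malykhin and Matveev [MM95]. For the parallel weakening of the Lindelöf property, Malykhin [Ml95] constructed a Hausdorff example. As far as we know, none of the four versions of the question has been answered before, even consistently.

We prove, in ZFC,

**0.1 Theorem.** *Let $X$ be an inversely compact $T_3$-space which is not compact, and let $\kappa$ be the least cardinality of an open cover of $X$ with no finite subcover. Then there are a cardinal $\sigma$ and a weakly inaccessible cardinal $\mu$ such that*
$$\sigma<\mu\le\kappa\le 2^\sigma\qquad\text{and}\qquad \mu\le t(X).$$

**0.2 Conclusion.**

1. *Assume that every weakly inaccessible cardinal is strongly inaccessible. Then every inversely compact space which is $T_3$ or functionally Hausdorff is compact.*
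2. *In ZFC, an inversely compact $T_3$-space is compact if no weakly inaccessible cardinal is $\le$ both its tightness and its Lindelöf number. In particular this holds for countably tight spaces.*
3. *In ZFC, a $T_3$-space $X$ is compact if it is homogeneous and inversely compact, or if $X\times X$ is inversely compact.*

The assumption in (1) follows from GCH, and also from "there is no inaccessible cardinal in $L$". So the regular, Tychonoff and normal versions of the question have a negative answer in every such model. No example can be constructed in ZFC, and the consistency of an example would imply that of an inaccessible cardinal. We do not know whether the assumption can be dropped. We also leave open the case of Hausdorff spaces which are not functionally Hausdorff.

Several ideas come from elsewhere. The use of discrete sets to witness noncompactness is as in Tkachuk [Tk88]. The recursions in 1.4 and 2.1 adapt Šapirovskiĭ's arguments on $\pi$-character (see [Ju80, Ch. 3]). Theorem 2.1 is a version for inversely compact spaces of the theorem of Juhász and Szentmiklóssy [JS92] on convergent free sequences in compact spaces. We follow their division into two cases, the second of which goes back to Balcar, Simon and Vojtáš [BSV81]. In that case we obtain ultrafilters from a homomorphism of a power set into the completion of a free Boolean algebra, a device used also in Shelah [Sh99, §1].

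§1 treats the GCH case and develops the tools which replace compactness. §2 removes the GCH by producing long convergent sequences.

**Notation.** $T_3$ includes $T_1$. We write $d(Y)$ for density and $t(Y)$ for tightness. A space is *initially $\lambda$-compact* if every centered family of $\le\lambda$ closed sets has a common point. A point $x$ is a *complete accumulation point* of $D$ if $|W\cap D|=|D|$ for every neighbourhood $W$ of $x$. A sequence $\langle x_\xi:\xi<\rho\rangle$ is *free* if
$$\operatorname{cl}\{x_\eta:\eta<\xi\}\cap\operatorname{cl}\{x_\eta:\eta\ge\xi\}=\emptyset\quad\text{for all }\xi<\rho.$$
A free sequence is one-to-one and its range is discrete. Note that closed subspaces and coarser topologies inherit inverse compactness.

## §1 The GCH case

**1.1 Theorem.** *Assume GCH. Then every inversely compact $T_3$-space is compact.*

*Proof.* The facts proved in Stages A–D are theorems of ZFC, and will be used again in §2. In Stages A–C, $Y$ is an inversely compact $T_3$-space and $\lambda$ is an infinite cardinal.

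### Stage A: Separated families

Call $\langle E_i:i<\lambda\rangle$ *separated* if there are open sets $O_i\supseteq E_i$ with $O_i\cap E_j=\emptyset$ for $j\ne i$. For example, pairwise disjoint subsets of a discrete set are separated.

**1.2 Fact.** *Assume*

- *(a) $\langle E_i:i<\lambda\rangle$ is a separated sequence of nonempty subsets of $Y$;*
- *(b) $\bigcup_{i<\lambda}E_i$ is included in the closure of a set of cardinality $\le\lambda$;*
- *(c) $\mathcal F$ is a family of closed sets, and the intersection of any finitely many of them meets every $E_i$.*

*Then $\bigcap\mathcal F\ne\emptyset$.*

*Proof.* Passing to the closure in (b), we may assume $d(Y)\le\lambda$. By regularity, $Y$ has a base of cardinality $\le2^\lambda$. So if $\bigcap\mathcal F=\emptyset$, there are $F_\xi\in\mathcal F$ for $\xi<2^\lambda$, possibly with repetitions, whose intersection is empty. By Hausdorff's theorem there is an independent family $\langle I_\xi:\xi<2^\lambda\rangle$ of subsets of $\lambda$. With $O_i$ witnessing (a), let
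$$C_\xi=F_\xi\setminus\bigcup\{O_i:i\notin I_\xi\}.$$
These sets are closed and have empty intersection.

Given disjoint finite $a,b\subseteq2^\lambda$, choose
$$i\in\bigcap_{\xi\in a}I_\xi\setminus\bigcup_{\xi\in b}I_\xi\qquad\text{and}\qquad x\in E_i\cap\bigcap_{\xi\in a}F_\xi.$$
We have $x\in O_j$ iff $j=i$. Hence $x\in C_\xi$ for $\xi\in a$, and $x\notin C_\xi$ for $\xi\in b$. So the $C_\xi$ are independent, a contradiction. $\square_{1.2}$

### Stage B: Discrete sets

**1.3 Fact.** *Let $D\subseteq Y$ be discrete, $|D|=\lambda$, and let $\mathcal A\subseteq[D]^\lambda$ with $0<|\mathcal A|\le\lambda$. Then every open cover of $Y$ has a finite subfamily whose union meets each $A\in\mathcal A$ in $\lambda$ points. In particular, $D$ has a complete accumulation point.*

*Proof.* Partition $D$ into sets $E_i$ $(i<\lambda)$ such that $|E_i\cap A|=\lambda$ for all $i<\lambda$ and $A\in\mathcal A$. For this, list $\mathcal A\times\lambda\times\lambda$ in order type $\lambda$, and for each triple $(A,i,j)$ put a new point of $A$ into $E_i$. The unused points go to $E_0$.

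Apply 1.2 to the complements of the members of the cover. As they have empty intersection, some finite subfamily of the cover covers some $E_i$. This subfamily is as required.

If $D$ had no complete accumulation point, the open sets meeting $D$ in $<\lambda$ points would cover $Y$. This contradicts the case $\mathcal A=\{D\}$. $\square_{1.3}$

### Stage C: A free sequence

**1.4 Fact.** *Assume that $Y$ is initially $\lambda$-compact, $D\subseteq Y$ is dense and discrete, $|D|=\lambda$, and $u$ is a uniform ultrafilter on $D$ with no limit in $Y$. Then*

- *(a) $Y$ has a free sequence of length $\lambda^+$;*
- *(b) $t(Y)>\lambda$;*
- *(c) $2^\lambda>\lambda^+$.*

*Proof.* Fix sets $T_\gamma\in u$ for $\gamma<\lambda^+$, listing all of $u$ if $2^\lambda=\lambda^+$. Let $\mathcal U$ be the family of open sets $U$ such that $\operatorname{cl}U\subseteq V$ for some open $V$ with $V\cap D\notin u$. It is closed under finite unions. It covers $Y$, since $Y$ is regular and $u$ has no limit.

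By induction on $\gamma<\lambda^+$ we choose disjoint closed sets $A_\gamma,B_\gamma$ with $B_\gamma\cap D\in u$ and $B_\gamma\subseteq\operatorname{cl}T_\gamma$, such that:

$(*)$ if $a,b\subseteq\lambda^+$ are finite and every member of $a$ is below every member of $b$, then
$$D_{a,b}=D\cap\bigcap_{\alpha\in a}B_\alpha\cap\bigcap_{\beta\in b}A_\beta$$
has cardinality $\lambda$.

At step $\gamma$ there are at most $\lambda$ such sets $D_{a,b}$ with $a,b\subseteq\gamma$. By 1.3, some $U\in\mathcal U$ meets each of them in $\lambda$ points. Let $V$ witness $U\in\mathcal U$, and put
$$A_\gamma=\operatorname{cl}U,\qquad B_\gamma=\operatorname{cl}(T_\gamma\setminus V).$$
The new instances of $(*)$ with $\gamma\in b$ hold by the choice of $U$. In those with $\gamma\in a$ we have $b=\emptyset$, so $D_{a,b}\in u$.

For $\xi<\lambda^+$ let $\delta_\xi$ be the ordinal product $\lambda\cdot\xi$, and let
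$$\mathcal F_\xi=\{B_\alpha:\alpha\le\delta_\xi\}\cup\{A_\beta:\delta_{\xi+1}\le\beta<\lambda^+\}.$$
There is a point $x_\xi\in\bigcap\mathcal F_\xi$.

[Why? For $\gamma\in[\delta_\xi,\delta_{\xi+1})$ let
$$E_\gamma=\bigcap_{\alpha\le\gamma}B_\alpha\cap\bigcap_{\gamma<\beta<\delta_{\xi+1}}A_\beta .$$
By $(*)$ and initial $\lambda$-compactness, $E_\gamma$ is nonempty and meets every finite intersection of members of $\mathcal F_\xi$. It is included in the open set $Y\setminus(A_\gamma\cup B_{\gamma+1})$. On the other hand, $E_{\gamma'}\subseteq A_\gamma$ for $\gamma'<\gamma$, and $E_{\gamma'}\subseteq B_{\gamma+1}$ for $\gamma'>\gamma$. So these $\lambda$ sets are separated, and 1.2 applies.]

Now $x_\eta\in A_{\delta_\xi}$ for $\eta<\xi$, and $x_\eta\in B_{\delta_\xi}$ for $\eta\ge\xi$. So $\langle x_\xi:\xi<\lambda^+\rangle$ is free, which gives (a).

By 1.3 the sequence has a complete accumulation point $x$. Each $B_\gamma$ contains a final segment of the sequence, so $x\in B_\gamma$ for all $\gamma$. Hence $x$ is not in the closure of any proper initial segment, which gives (b). Lastly, if $2^\lambda=\lambda^+$ then $x\in\operatorname{cl}T$ for all $T\in u$. Then $u$ converges to $x$, a contradiction. This gives (c). $\square_{1.4}$

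### Stage D: Large sets

Let $X$ and $\kappa$ be as in 0.1. Then $X$ is initially $\lambda$-compact for all $\lambda<\kappa$. Hence there is a decreasing sequence $\langle F_\alpha:\alpha<\kappa\rangle$ of nonempty closed sets with empty intersection, and $\kappa$ is regular by its minimality. Fix such a sequence.

The *level* of $x\in X$ is the first $\alpha$ with $x\notin F_\alpha$. A set $S\subseteq X$ is *thin* if distinct points of $S$ have distinct levels. It is *large* if $\operatorname{cl}S$ meets every $F_\alpha$. We note:

- (i) The sets which are not large form an ideal, containing every set with compact closure. By regularity, every point has a neighbourhood which is not large.
- (ii) A set which meets every $F_\alpha$ has points of unboundedly many levels. So it has a thin large subset.
- (iii) The isolated points of a thin set $S$ are dense in $S$. So if $S$ is also large, it has a large discrete subset.

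[Why (iii)? Let $W$ be open and meet $S$, and let $x\in W\cap S$ have the least level, say $\alpha$. Then $(W\setminus F_\alpha)\cap S=\{x\}$.]

**1.5 Fact.** *Every thin large set $S$ has a large discrete subset $D$ such that $\lambda=|D|$ satisfies $\aleph_0\le\lambda<\kappa$, and the assumptions of 1.4 hold for $Y=\operatorname{cl}D$ and some $u$.*

*Proof.* Let $D$ be a large discrete subset of $S$ of least cardinality $\lambda$. It is infinite by (i), and $\lambda\le\kappa$ as it is thin. Each of the open sets $X\setminus F_\alpha$ contains $<\kappa$ points of $D$. So if $\lambda=\kappa$ then $D$ has no complete accumulation point, contrary to 1.3. Hence $\lambda<\kappa$, and $\operatorname{cl}D$ is initially $\lambda$-compact.

By (i) there is an ultrafilter $u$ on $D$ all of whose members are large, and it has no limit. It is uniform by the minimality of $\lambda$. $\square_{1.5}$

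### Stage E: End of the proof

If $X$ is a counterexample, then by (ii), 1.5 and 1.4(c) there is an infinite $\lambda$ with $2^\lambda>\lambda^+$. $\square_{1.1}$

## §2 Convergent sequences and the general case

Let $\rho$ be an uncountable regular cardinal. We call $x$ a *$\rho$-point* of $Y$ if there is a discrete set $Z\subseteq Y$ of cardinality $\rho$ which *converges* to $x$, that is, $|Z\setminus W|<\rho$ for every neighbourhood $W$ of $x$. A $\rho$-point of a subspace is a $\rho$-point of the whole space.

**2.1 Theorem.** *Let $Y$ be an inversely compact, initially $\lambda$-compact $T_3$-space, where $\lambda$ is infinite and $d(Y)\le\lambda$. If $Y$ has a free sequence of length $\lambda^+$, then $Y$ has a $\lambda^+$-point.*

*Proof.* Let $\rho=\lambda^+$, let $\langle z_\alpha:\alpha<\rho\rangle$ be free, and let $Z$ be its range. Call a subset of $Z$ *big* if it has cardinality $\rho$.

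**Case 1:** *There are $x\in Y$ and a family $\mathcal C$ of at most $\lambda$ big sets such that, for every neighbourhood $W$ of $x$, the family*
$$\mathcal C_W=\{C\in\mathcal C:|C\setminus W|\le\lambda\}$$
*is nonempty.*

Choose an increasing sequence $\langle\gamma_\xi:\xi<\rho\rangle$ in $\rho$ such that each set $Z_\xi=\{z_\alpha:\gamma_\xi\le\alpha<\gamma_{\xi+1}\}$ meets each $C\in\mathcal C$ in $\lambda$ points.

Fix $\xi$. Choose pairwise distinct points $z(C,i)\in C\cap Z_\xi$ for $C\in\mathcal C$ and $i<\lambda$. Put
$$E_i=\{z(C,i):C\in\mathcal C\},\qquad F_W=\operatorname{cl}\{z(C,i):C\in\mathcal C_W,\ i<\lambda\}.$$
The $E_i$ are separated, each $F_W$ meets each $E_i$, and $F_{W\cap W'}\subseteq F_W\cap F_{W'}$. By 1.2 there is a point $y_\xi\in\bigcap_WF_W$. Thus, for every neighbourhood $W$ of $x$,
$$y_\xi\in\operatorname{cl}\Big(Z_\xi\cap\bigcup\mathcal C_W\Big).$$

As $y_\xi\in\operatorname{cl}Z_\xi$, the sequence $\langle y_\xi:\xi<\rho\rangle$ is free. For each $W$, the set $\bigcup\mathcal C_W\setminus W$ has cardinality $\le\lambda$. So $y_\xi\in\operatorname{cl}W$ for all large enough $\xi$. By regularity, $\{y_\xi:\xi<\rho\}$ converges to $x$.

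**Case 2:** *Not Case 1.* We proceed in three stages.

### Stage A: Independent pairs of closed sets

We choose an increasing continuous sequence $\langle\mathfrak A_\alpha:\alpha<\rho\rangle$ of subalgebras of $\mathcal P(Z)$, each of cardinality $\le\lambda$, with $\mathfrak A_0=\{\emptyset,Z\}$. We also choose big sets $c_\alpha\in\mathfrak A_\alpha$ and disjoint closed sets $A_\alpha,B_\alpha$ such that:

- (a) if $C\in\mathfrak A_\alpha$ is big and $C\subseteq c_\alpha$, then $C\cap A_\alpha$ and $C\cap B_\alpha$ are big;
- (b) $\mathfrak A_{\alpha+1}$ is generated by $\mathfrak A_\alpha\cup\{Z\cap A_\alpha,\,Z\cap B_\alpha\}$.

Given $\mathfrak A_\alpha$, let $\mathcal C$ be the family of its big members. As Case 1 fails, every $x\in Y$ has an open neighbourhood $G_x$ such that $C\setminus G_x$ is big for all $C\in\mathcal C$. Choose an open $H_x$ with $x\in H_x\subseteq\operatorname{cl}H_x\subseteq G_x$. By 1.3, applied to $Z$ and $\rho$, there are $x_1,\dots,x_n$ such that $\bigcup_{k\le n}H_{x_k}$ meets every member of $\mathcal C$ in a big set.

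There are $k\le n$ and $c_\alpha\in\mathcal C$ such that $C\cap H_{x_k}$ is big whenever $C\in\mathcal C$ and $C\subseteq c_\alpha$.

[Why? Otherwise we can choose $C_1\supseteq\dots\supseteq C_n$ in $\mathcal C$ with $C_k\cap H_{x_k}$ not big for each $k$. Then $C_n$ contradicts the choice of the $x_k$.]

Let $A_\alpha=\operatorname{cl}H_{x_k}$ and $B_\alpha=Y\setminus G_{x_k}$. This completes the induction.

For limit $\alpha$, the set $c_\alpha$ belongs to some earlier $\mathfrak A_\beta$. By Fodor's lemma and $|\mathfrak A_\beta|\le\lambda$, there is $\Gamma\subseteq\rho$ of cardinality $\rho$ on which $c_\alpha$ has a constant value $c$. Starting with $c$ and applying (a) and (b) along increasing indices, we get:

$(**)$ $\displaystyle\bigcap_{\gamma\in a}A_\gamma\cap\bigcap_{\gamma\in b}B_\gamma\neq\emptyset$ for all disjoint finite $a,b\subseteq\Gamma$.

### Stage B: Ultrafilters

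Let $\mathbf B$ be the complete Boolean algebra of regular open subsets of $2^\Gamma$, and let $e_\gamma^\ell=\{f\in2^\Gamma:f(\gamma)=\ell\}$. There is a homomorphism $h:\mathcal P(Y)\to\mathbf B$ with
$$h(A_\gamma)=e^1_\gamma,\qquad h(B_\gamma)=e^0_\gamma\qquad(\gamma\in\Gamma).$$

[Why? Consider a finite intersection of sets $A_\gamma$, $B_\gamma$ and their complements whose intended image contains some $f\in 2^\Gamma$. Since $A_\gamma\cap B_\gamma=\emptyset$, it includes the set in $(**)$ obtained by sorting the relevant indices $\gamma$ according to $f(\gamma)$. So it is nonempty. Hence $h$ is well defined on the subalgebra generated by the $A_\gamma,B_\gamma$. By Sikorski's theorem, a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra; see [Ko89, §5].]

Choose an ultrafilter $\mathcal D$ on $\mathbf B$ containing every $e^0_\gamma$. For finite $s\subseteq\Gamma$, let $\tau_s$ be the automorphism of $\mathbf B$ induced by interchanging $0$ and $1$ at the coordinates in $s$. Put
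$$w_s=\{E\subseteq Y:\tau_s(h(E))\in\mathcal D\}.$$
Each $w_s$ is an ultrafilter on $Y$, and:

- (c) $A_\gamma\in w_s$ for $\gamma\in s$, and $B_\gamma\in w_s$ for $\gamma\in\Gamma\setminus s$;
- (d) for each $E\in w_\emptyset$ there is a countable $\Delta\subseteq\Gamma$ such that $E\in w_s$ whenever $s\cap\Delta=\emptyset$.

Clause (d) holds because a regular open subset of $2^\Gamma$ depends on countably many coordinates.

### Stage C: The convergent set

Rename the members of $\Gamma$ as pairs $(\xi,i)$ with $\xi<\rho$ and $i\le\lambda$. For $i<\lambda$ let $s(\xi,i)=\{(\xi,i),(\xi,\lambda)\}$. Let $\mathcal F_\xi$ be the family of closed sets which belong to $w_{s(\xi,i)}$ for all $i<\lambda$. There is a point $y_\xi\in\bigcap\mathcal F_\xi$.

[Why? For $i<\lambda$ let
$$E_i=A_{(\xi,i)}\cap\bigcap\{B_{(\xi,j)}:j<\lambda,\ j\ne i\}.$$
The open sets $Y\setminus B_{(\xi,i)}$ show that the $E_i$ are separated. The closed sets occurring in the definition of $E_i$ belong to $w_{s(\xi,i)}$, and so do the members of $\mathcal F_\xi$. By initial $\lambda$-compactness, $E_i$ is nonempty and meets every finite intersection of members of $\mathcal F_\xi$. As $d(Y)\le\lambda$, Fact 1.2 applies.]

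By (c), $y_\xi\in A_{(\xi,\lambda)}$, while $y_\eta\in B_{(\xi,\lambda)}$ for $\eta\ne\xi$. So the $y_\xi$ are distinct and form a discrete set. By 1.3 this set has a complete accumulation point $x$.

By (d), every closed member of $w_\emptyset$ contains all but countably many of the $y_\xi$. Let $W$ be an open neighbourhood of $x$. Then $W$ contains $\rho$ of the $y_\xi$, so $Y\setminus W\notin w_\emptyset$. Hence $\operatorname{cl}W\in w_\emptyset$, and $\operatorname{cl}W$ contains all but countably many of the $y_\xi$. By regularity, $x$ is a $\rho$-point. $\square_{2.1}$

The next fact goes in the opposite direction: a set of $\rho$-points needs at least $\rho$ elements to witness noncompactness.

**2.2 Fact.** *Let $Y$ be an inversely compact $T_3$-space and let $B\subseteq Y$ be discrete. Assume that each $x\in B$ is a $\rho_x$-point with $\rho_x>|B|$, and that one of the following holds:*

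- *(a) the $\rho_x$ are all equal;*
- *(b) $d(Y)\le\rho_x$ for all $x\in B$.*

*Then $\operatorname{cl}B$ is compact.*

*Proof.* We may assume $B\neq\emptyset$. Let $\sigma=\min\{\rho_x:x\in B\}$. For $x\in B$ choose a discrete set $Z_x$ of cardinality $\rho_x$ converging to $x$, and an open $N_x\ni x$ with $B\cap\operatorname{cl}N_x=\{x\}$. Since $\rho_x$ is regular and $>|B|$, by removing $<\rho_x$ points from $Z_x$ we can arrange that
$$Z_x\subseteq N_x\setminus\bigcup\{\operatorname{cl}N_y:y\in B,\ y\neq x\}.$$
Then the $Z_x$ are pairwise disjoint and their union is discrete.

Partition each $Z_x$ into sets $Z_{x,i}$ $(i<\sigma)$ of cardinality $\rho_x$, and let $E_i=\bigcup_{x\in B}Z_{x,i}$. The $E_i$ are separated, and $B\subseteq\operatorname{cl}E_i$ for every $i$. Either of (a), (b) gives assumption 1.2(b) for the cardinal $\sigma$.

Let $\mathcal U$ be an open cover of $Y$. Let $\mathcal V$ be the cover by those open sets whose closure is included in a member of $\mathcal U$. By 1.2, applied to their complements, finitely many members of $\mathcal V$ cover some $E_i$. So finitely many members of $\mathcal U$ cover $\operatorname{cl}E_i\supseteq\operatorname{cl}B$. $\square_{2.2}$

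$$*\qquad*\qquad*$$

**Proof of Theorem 0.1.** We use the notions and the clauses (i)–(iii) of §1, Stage D.

### Stage A: Choice of $\mu$ and $\sigma$

For closed $K\subseteq X$ let
$$\mu(K)=\sup\{\rho^+:K\text{ has a }\rho\text{-point}\}.$$
This is monotone in $K$. By 1.5, 1.4 and 2.1 we have:

$(\alpha)$ Every thin large set has a large discrete subset $D$ such that $\aleph_0\le|D|<\kappa$, $|D|<t(X)$, and $\operatorname{cl}D$ has a $|D|^+$-point. In particular $|D|^+<\mu(\operatorname{cl}D)$.

Let $\mu$ be the least value of $\mu(K)$ over the large closed sets $K$, attained at $K_0$. By (ii) and $(\alpha)$, choose a large discrete $D_0\subseteq K_0$ as in $(\alpha)$, and put
$$\sigma=|D_0|,\qquad K=\operatorname{cl}D_0.$$
Then $\mu(K)=\mu$, $d(K)\le\sigma$ and $\sigma^+<\mu$. Each $K\cap F_\alpha$ is large and closed, so:

$(\beta)$ $\mu(K\cap F_\alpha)=\mu$ for all $\alpha<\kappa$.

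The space $K$ has a base of cardinality $\le2^\sigma$, so its open cover $\{K\setminus F_\alpha:\alpha<\kappa\}$ has a subcover of cardinality $\le 2^\sigma$. As $K$ is large and $\kappa$ is regular, $\kappa\le2^\sigma$.

### Stage B: $\mu$ is a limit cardinal

Suppose that $\mu=\rho^+$. By $(\beta)$, the set of $\rho$-points of $K$ meets every $F_\alpha$. By (ii) and $(\alpha)$, it has a large discrete subset $D$ with $|D|^+<\mu$, so $|D|<\rho$. By 2.2(a), $\operatorname{cl}D$ is compact, contradicting (i).

### Stage C: $\mu\le\kappa$ and $\mu\le t(X)$

For cardinals $\nu$ with $\sigma\le\nu<\mu$, let $P_\nu$ be the set of points which are $\rho$-points of $K$ for some $\rho>\nu$. By $(\beta)$ and Stage B, $P_\nu$ meets every $F_\alpha$. Moreover:

$(\gamma)$ No thin subset of $P_\nu$ of cardinality $\le\nu$ is large.

[Why? By (iii) it would have a large discrete subset. By 2.2(b), applied in $K$, this subset has compact closure, contradicting (i).]

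Apply $(\alpha)$ to a thin large subset of $P_\nu$. By $(\gamma)$, the resulting $D$ satisfies $\nu<|D|$. Hence $\nu<\kappa$ and $\nu<t(X)$. As $\nu$ can be taken arbitrarily large below $\mu$, we get $\mu\le\kappa$ and $\mu\le t(X)$.

### Stage D: $\mu$ is not singular

Suppose that $\theta=\operatorname{cf}(\mu)<\mu$. Then $\theta<\kappa$. Let $\langle\nu_i:i<\theta\rangle$ be an increasing sequence of cardinals with limit $\mu$ and $\nu_0\ge\sigma$.

Each $P_{\nu_i}$ has points of arbitrarily high level. So, by an induction of length $\kappa$, we can choose points
$$x_{\alpha,i}\in P_{\nu_i}\cap F_\alpha\qquad(\alpha<\kappa,\ i<\theta)$$
with pairwise distinct levels. As $X$ is initially $\theta$-compact, there are points
$$y_\alpha\in\bigcap_{j<\theta}\operatorname{cl}\{x_{\alpha,i}:j\le i<\theta\}\subseteq K\cap F_\alpha .$$
The set $\{y_\alpha:\alpha<\kappa\}$ meets every $F_\alpha$. By (ii) and $(\alpha)$, there is $I\subseteq\kappa$ with $|I|<\mu$ such that $\{y_\alpha:\alpha\in I\}$ is large.

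Choose $j<\theta$ with $\nu_j\ge|I|+\theta$. The set
$$\{x_{\alpha,i}:\alpha\in I,\ j\le i<\theta\}$$
is a thin subset of $P_{\nu_j}$ of cardinality $\le\nu_j$. Its closure contains $y_\alpha$ for all $\alpha\in I$, so it is large. This contradicts $(\gamma)$.

Thus $\mu$ is an uncountable regular limit cardinal, $\sigma<\mu\le\kappa\le2^\sigma$, and $\mu\le t(X)$. $\square_{0.1}$

**Proof of Conclusion 0.2.**

(1) The cardinal $\mu$ of 0.1 is weakly inaccessible and not a strong limit. This settles the $T_3$ case.

Now let $(X,\tau)$ be functionally Hausdorff and inversely compact, and let $\tau'\subseteq\tau$ be a Tychonoff topology. Every $\tau$-closed set is inversely compact in $\tau'$. So it is $\tau'$-compact, and hence $\tau'$-closed. Therefore $\tau=\tau'$, and $X$ is compact.

(2) The cardinal $\kappa$ of 0.1 is at most the Lindelöf number of $X$, so $\mu$ is $\le$ both invariants.

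(3) In both cases $X$ is inversely compact. Suppose that it is not compact. By $(\alpha)$ there are a discrete set $D$ with noncompact closure and a $|D|^+$-point $x$ of $X$.

If $X$ is homogeneous, then every point of $D$ is a $|D|^+$-point, contradicting 2.2(a). In the other case, every point of the discrete set $D\times\{x\}$ is a $|D|^+$-point of $X\times X$. This contradicts 2.2(a) applied in $X\times X$. $\square_{0.2}$
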